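\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Pseudoconvex Free Semi-Algebraic Sets]
{Every Pseudoconvex Free Basic Semi-Algebraic Set Maps Properly into an LMI Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a square matrix of polynomials in free variables $x_1,\dots,x_g$ and their adjoints, with $p(0)$ invertible. Let $\cD_p(n)$ be the component of $0$ in the set of $g$-tuples of complex $n\times n$ matrices at which $p$ is invertible. We determine when the sequence $\cD_p=(\cD_p(n))$ can be carried, by an analytic change of variables, to the solution set of a Linear Matrix Inequality (LMI). This settles a problem stated by Dym, Helton, Klep, McCullough and Vol\v{c}i\v{c}, with a boundedness assumption in the bianalytic case.

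The only obstructions are those of classical complex analysis, taken one matrix size at a time: {\it there is a proper free analytic rational map from $\cD_p$ to an LMI domain if and only if each $\cD_p(n)$ is pseudoconvex. If the $\cD_p(n)$ are bounded, then the LMI domain can be chosen bounded if and only if each $\cD_p(n)$ is hyperconvex, and the map can be chosen bianalytic if and only if each $\cD_p(n)$ is biholomorphic to a convex domain.}
\end{abstract}

\maketitle

\section{Introduction}
The unit ball of $\C^2$ refutes the following assertion.

\smallskip
\begin{center}
\it A pseudoconvex domain with algebraic boundary is a rational polyhedron.
\end{center}
\smallskip

\noindent Its counterpart in free variables is true, and is the main result of this article.

Helton and McCullough \cite{HM12} proved that a bounded convex set defined by a dimension-free polynomial matrix inequality is the solution set of an LMI. Convexity is therefore rare, and one would like to create it by an analytic change of variables. This program goes back to \cite{HKM11,HKM12}. Its existence problem is stated in \cite[\S1.4]{DHKMV}: given a free semi-algebraic set, decide whether some analytic rational map from it to an LMI domain is proper, or even bianalytic.

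The articles \cite{AHKM,HKMV20} address uniqueness. Under additional hypotheses, they classify bianalytic maps between sets that are already LMI domains. The closest work on existence is \cite{DHKMV}. There a plurisubharmonic rational function is shown to be a convex function composed with an analytic one, so that a proper map exists when the set has a plurisubharmonic rational defining function. This trades the search for a map for the search for a defining function. Classically, a pseudoconvex domain need not have a plurisubharmonic one \cite{DF77}.

Here the answer is given in terms of the set itself. The hypotheses concern each matrix size separately, with no compatibility between sizes. The conclusion is one rational formula valid for all sizes.

The method is that of \cite{HM12}. Boundary points are paired with null vectors and enlarged by direct sums. Because a finite dimensional space of relations cannot shrink forever, one reaches a {\it dominating} point, at which a single inequality controls all matrix sizes. In \cite{HM12} the inequality comes from Hahn-Banach separation. In the absence of convexity we use second order inequalities, first the Levi condition and then a midpoint inequality. These need a smooth boundary point, whereas a direct sum of boundary points is a corner. Section \ref{sec:dom} shows how to reach a dominating point while keeping smoothness.

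We now give the definitions and state the results.

\subsection{Free Polynomials and Evaluations}
Fix $g$. A {\bf free polynomial} is a finite sum $p=\sum p_w w$, where $w$ runs over words in $x=(x_1,\dots,x_g)$ and $x^*=(x_1^*,\dots,x_g^*)$, and the $p_w$ are complex matrices of one size. Its value at $X\in M_n^g=M_n(\C)^g$ is $p(X)=\sum p_w\otimes w(X,X^*)$. It is {\bf analytic} if no $x_j^*$ occurs. A constant matrix $C$ is identified with $C\otimes I_n$.

\subsection{Invertibility Sets}
A {\bf graded set} is a sequence $S=(S(n))$ with $S(n)\subset M_n^g$. Its {\bf principal component} is formed by the components of $0$. For square $p$ with $p(0)$ invertible, $\cD_p$ is the principal component of $\{X:\det p(X)\ne0\}$. If $p=p^*$ and $p(0)\succ0$, it is the principal component of $\{X:p(X)\succ0\}$.

Adjectives are applied level by level. Thus $\cD_p$ is {\bf bounded} if each $\cD_p(n)$ is bounded. It is {\bf pseudoconvex} if each $\cD_p(n)$ has a continuous plurisubharmonic exhaustion function. It is {\bf hyperconvex} if each $\cD_p(n)$ has a continuous plurisubharmonic function $u<0$ with $\{u\le c\}$ compact for all $c<0$.

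\subsection{Monic Linear Pencils}
For $A\in M_\ell^g$ put $\La_A(x)=\sum A_jx_j$ and $\ran A=\sum\ran A_j$. The formula $\La_A(X)=\sum A_j\otimes X_j$ is also used for rectangular $X_j$. A {\bf monic pencil} of size $\ell$ is a polynomial
\begin{equation}\label{eq:L}
 L=I-\La_A(x)-\La_B(x^*).
\end{equation}
If $B_j=A_j^*$ for all $j$, then $\cD_L=\{X:L(X)\succ0\}$ is an {\bf LMI domain}. An example in $\ell^2$ variables is the {\bf matrix ball}, consisting of the $\ell\times\ell$ block matrices $W$ with $\|W\|<1$.

\begin{remark}
Sets defined by rational functions are included. If $r=cL^{-1}b$ and $r(0)$ is invertible, then $L(X)$ and $r(X)$ are both invertible exactly when the polynomial
$L\oplus\left(\begin{smallmatrix}L&b\\c&0\end{smallmatrix}\right)$ is invertible at $X$. \qed
\end{remark}

\subsection{Changes of Variables}
An {\bf analytic rational function on} a graded set $S$ is an expression built from analytic polynomials by sums, products and inverses, such that all the inverses exist at each point of $S$. A {\bf rational map} is a tuple of such functions. It is {\bf proper}, or {\bf bianalytic}, if at each level it is proper, or biholomorphic.

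\begin{theorem}\label{thm:main}
Let $p$ be a square free polynomial with $p(0)$ invertible. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cD_p$ is pseudoconvex.
\item There are an analytic monic pencil $M$ and a square analytic rational function $\delta$ on $\{\det M\neq0\}$, with $\delta(0)=0$, such that $\cD_p$ is the principal component of
\[
 \{X:\ \det M(X)\ne0,\ \|\delta(X)\|<1\}.
\]
\item There is an injective proper rational map from $\cD_p$ to an LMI domain.
\item Each $\cD_p(n)$ has a proper holomorphic map to a convex open subset of some $\C^k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bounded}
A bounded $\cD_p$ has a proper rational map to a bounded LMI domain if and only if it is hyperconvex. In that case every $\delta$ as in Theorem \ref{thm:main}(ii) maps $\cD_p$ properly to the matrix ball.
\end{theorem}

\begin{theorem}\label{thm:riemann}
A bounded $\cD_p$ has a bianalytic rational map onto an LMI domain if and only if each $\cD_p(n)$ is biholomorphic to a convex domain.
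\end{theorem}

Sections \ref{sec:prelim} through \ref{sec:boundary} prepare for the first two theorems, which are proved in Section \ref{sec:proof}. Section \ref{sec:nil} contains the further tools for Theorem \ref{thm:riemann}, which is proved in Section \ref{sec:riemann}. Section \ref{sec:irr} gives a linear algebra test for irreducible $p$, and two examples.

\section{Preliminaries}\label{sec:prelim}
Fix $p$ and write $\cD=\cD_p$. By connectedness, $\cD$ is closed under direct sums and unitary conjugation. A point of $\overline{\cD(n)}$ lies in $\partial\cD(n)$ exactly when $p$ is singular there. Hence $X\in\partial\cD$ implies $X\oplus0\in\partial\cD$.

\subsection{Irreducible Pencils}
The pencil \eqref{eq:L} is {\bf irreducible} if the non-empty products of the $A_j$ and $B_j$ span $M_\ell$. Two pencils are {\bf similar} if their coefficients are simultaneously similar.

\begin{lemma}\label{lem:factors}
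There is a finite list of pairwise non-similar irreducible monic pencils $L_i$ such that $p(X)$ is invertible if and only if every $L_i(X)$ is. If $p$ is analytic, then the $L_i$ can be taken analytic.
\end{lemma}

\begin{proof}
Assume $p(0)=I$. If $p=r+ab$ with $a(0)=b(0)=0$, then $p$ and $\left(\begin{smallmatrix}r&a\\-b&I\end{smallmatrix}\right)$ have the same determinant at each $X$. Splitting monomials of top degree in this way (Higman's trick) leads to a monic pencil. Put it in block triangular form along a composition series. By Burnside's theorem each diagonal block is irreducible or is the constant $1$. Discard constants and repetitions.
\end{proof}

We call the $L_i$ the {\bf factors} of $p$. Passing to factors was used in \cite{HKMV21} to decide convexity. For $L$ as in \eqref{eq:L}, let
\[
 h_{L,n}(Z,W)=\det\big(I-\La_A(Z)-\La_B(W)\big),\qquad Z,W\in M_n^g .
\]

\begin{theorem}\label{thm:HKV}
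Let $L$ and $L'$ be irreducible monic pencils.
\begin{enumerate}[(i)]
\item {\rm \cite{HKV18}} The polynomial $h_{L,n}$ is irreducible for all large $n$.
\item {\rm \cite{KV17}} If $h_{L,n}$ and $h_{L',n}$ have the same zeros for all $n$, then $L$ and $L'$ are similar.
\end{enumerate}
\end{theorem}

Zero sets which differ at one level differ at all higher levels, as one sees by adding zero summands. So if $L$ and $L'$ are not similar, then $h_{L,n}$ and $h_{L',n}$ are coprime for large $n$.

\subsection{Pseudoconvex Sets}
The following facts are in \cite[\S2.6]{Ho90}. An open set $\Omega$ is pseudoconvex if and only if $-\log\dist(\cdot,\partial\Omega)$ is plurisubharmonic on $\Omega$. Convex open sets are pseudoconvex, and pseudoconvexity passes to finite intersections and to unions of components. The {\bf Levi condition} will be used in this form. Suppose a pseudoconvex $\Omega$ agrees with $\{\lambda>0\}$ near $a\in\partial\Omega$, where $\lambda$ is smooth and $d\lambda(a)\ne0$. If $\lambda(a+\zeta E)=-c|\zeta|^2+o(|\zeta|^2)$ for $\zeta\in\C$, then $c\ge0$.

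The next lemma is a classical fact in the spirit of Hartogs.

\begin{lemma}\label{lem:hartogs}
Let $\Omega\subset\C^k$ be pseudoconvex. If a relatively open subset $N$ of $\partial\Omega$ is a smooth submanifold of real codimension at least two, then $N$ is a complex hypersurface.
\end{lemma}

\begin{proof}
Let $a\in N$ and take a ball $U$ about $a$ with $U\cap\partial\Omega=U\cap N$. The set $U\setminus N$ is connected and meets $\Omega$, so it lies in $\Omega$. Thus $-\log\dist(\cdot,N)$ is plurisubharmonic near $a$, off $N$. Dilating about $a$ and taking a limit shows that $-\log|\pi z|$ is plurisubharmonic off $T=T_aN$. Here $\pi$ is the real orthogonal projection with kernel $T$.

Take a unit vector $z\in\ran\pi$, and $w$ Hermitian orthogonal to $z$. The Laplacian of $\zeta\mapsto\log|\pi(z+\zeta w)|$ at $0$ is $|\pi w|^2+|\pi(iw)|^2$. Hence $w\in T$. So $T$ contains a complex hyperplane, and by dimension equals it. A submanifold whose tangent spaces are complex is a complex submanifold.
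\end{proof}

\section{Dominating Points}\label{sec:dom}
For $z=\sum z_\kappa\otimes e_\kappa\in\C^k\otimes\C^n$, let $\cM(z)\subset\C^k$ be the span of the $z_\kappa$. Its annihilator is the space of constant rows $c$ with $(c\otimes I)z=0$. This is the degree zero version of the space of relations minimized in \cite{HM12}. Related spans of null vectors are studied in \cite{HKV18,HKMV20}.

Let $L$ be as in \eqref{eq:L}, and let $z^1,\dots,z^\mu$ be a basis of $\ker L(X)\neq0$. Stack these vectors into $z\in(\C^\mu\otimes\C^\ell)\otimes\C^n$. The dimension of $\cM(z)$ does not depend on the basis. Call $X$ {\bf dominating} if there are no relations, that is, if $\cM(z)=\C^\mu\otimes\C^\ell$.

\begin{lemma}\label{lem:onto}
Let $X$ be dominating. As $H$ runs over the $g$-tuples of $m\times n$ matrices, $(\La_A(H)z^\alpha)_{\alpha\le\mu}$ takes every value in $(\ran A\otimes\C^m)^\mu$. The same holds with $B$ in place of $A$.
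\end{lemma}

\begin{proof}
Each $(I\otimes H_j)z$ can be any vector in $\C^\mu\otimes\C^\ell\otimes\C^m$.
\end{proof}

A graded set $S$ is {\bf flexible} if it has the following property. Given $X\in S(n)$, a $g$-tuple $H$ of rows and a $g$-tuple $K$ of columns, for small $t>0$ there are points
\begin{equation}\label{eq:flex}
 \begin{pmatrix}0&tH_t\\0&X_t\end{pmatrix},\quad
 \begin{pmatrix}X'_t&tK_t\\0&0\end{pmatrix}\ \in\ S(n+1)
\end{equation}
with $X_t,X'_t\to X$, $H_t\to H$ and $K_t\to K$ as $t\to0$.

\begin{proposition}\label{prop:dom}
Let $L$ be irreducible. Let $S$ be a non-empty flexible graded set on which $\dim\ker L(X)$ is a constant $\mu\ge1$. Then $S$ contains a dominating point.
\end{proposition}

\begin{proof}
Choose $X\in S$ with $\dim\cM(z)$ maximal. The first tuple in \eqref{eq:flex} tends to $0\oplus X$, and the dimension of the kernel does not jump in the limit. So the kernels have bases which stack to vectors $w(t)\oplus z(t)$ with $z(t)\to z$. The first block row of $L$ gives
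\[
 w(t)=t\,(I_\mu\otimes\La_A(H_t))\,z(t).
\]
By maximality, $w(t)/t$ and the $z_\kappa(t)$ span a space of dimension at most $\dim\cM(z)$. Rank is lower semicontinuous, so $(I_\mu\otimes\La_A(H))z\in\cM(z)$. Since $H$ is arbitrary, $\cM(z)$ is invariant under each $I_\mu\otimes A_j$. The second tuple in \eqref{eq:flex} gives invariance under each $I_\mu\otimes B_j$ in the same way.

Irreducibility now gives $\cM(z)=V\otimes\C^\ell$ for a subspace $V\subset\C^\mu$. Since the $z^\alpha$ are linearly independent, $V=\C^\mu$.
\end{proof}

\section{Plush Pencils}\label{sec:plush}
Call the pencil \eqref{eq:L} {\bf plush} if there is an invertible $J=J^*$ with
\begin{equation}\label{eq:J}
 JB_j=A_j^*J\qquad(1\le j\le g),
\end{equation}
such that $\langle Jy,y\rangle\ge0$ for all $y\in\ran A$ and for all $y\in\ran B$. Equation \eqref{eq:J} says that $JL$ is Hermitian. The name and the sign condition come from \cite[Theorem 1.2]{DHKMV}, where they characterize plurisubharmonic rational functions.

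Suppose $L$ is plush. Let $\Pi$ and $\Pi_*$ be the orthogonal projections onto $\ran A$ and onto $\ran A^*=J\ran B$. The matrices $\Pi J\Pi$ and $\Pi_*J^{-1}\Pi_*$ are positive semi-definite. Put
\[
 C=(\Pi J\Pi)^{1/2},\quad D=(\Pi_*J^{-1}\Pi_*)^{1/2},\quad
 \delta_L=C\,(I-\La_A(x))^{-1}\La_A(x)\,D.
\]

\begin{lemma}\label{lem:det}
Let $L$ be plush and let $I-\La_A(X)$ be invertible. Then
\begin{equation}\label{eq:det}
 \det L(X)=|\det(I-\La_A(X))|^2\,\det\big(I-\delta_L(X)\delta_L(X)^*\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:uv}
 z\mapsto(u,v)=\big(C\La_A(X)z,\ DJ\La_B(X^*)z\big)
\end{equation}
is an isomorphism of $\ker L(X)$ onto the space of pairs with $\delta_L(X)v=u$ and $\delta_L(X)^*u=v$.
\end{lemma}

\begin{proof}
Write $a=\La_A(X)$, $b=\La_B(X^*)=J^{-1}a^*J$ and $G=(I-a)^{-1}a$. Then $G=\Pi G\Pi_*$ and
\[
 L(X)=(I-a)\,(I-GJ^{-1}G^*J)\,(I-b).
\]
The middle factor has the same determinant as $I-GD^2G^*C^2$. This gives \eqref{eq:det}.

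The map $z\mapsto(y,y')=(az,bz)$ identifies $\ker L(X)$ with the solutions of
\[
 y=Gy',\qquad Jy'=G^*Jy;
\]
its inverse is $z=y+y'$. Any solution has $y=\Pi y$ and $Jy'=\Pi_*Jy'$. So with $u=Cy$ and $v=DJy'$, the equations read $y=GDv$ and $Jy'=G^*Cu$. These imply $u=\delta_L(X)v$ and $v=\delta_L(X)^*u$. Conversely, for such a pair $(u,v)$ the same two formulas define a solution $(y,y')$.
\end{proof}

\begin{proposition}\label{prop:plush}
If $L$ is plush and $X\in\cD_L$, then $I-\La_A(X)$ is invertible and $\|\delta_L(X)\|<1$.
\end{proposition}

\begin{proof}
Removing the zeros of the holomorphic function $\det(I-\La_A)$ from $\cD_L(n)$ leaves a dense connected set containing $0$. On that set $I-\delta_L\delta_L^*$ is invertible by \eqref{eq:det}, and hence is positive definite. Thus $|\det L|\le|\det(I-\La_A)|^2$ there, and by continuity on all of $\cD_L(n)$. So nothing was removed.
\end{proof}

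\section{Pseudoconvexity and the Boundary of $\cD_p$}\label{sec:boundary}
Throughout this section $\cD$ is pseudoconvex. Let $L=\bigoplus L_i$ be the direct sum of the factors of $p$, written as in \eqref{eq:L}. Let $M_k$ denote the factors of the analytic pencil $(I-\La_A(x))\oplus(I-\La_{B^*}(x))$. Put
\[
 P=\bigoplus\{L_i: L_i\text{ is plush}\},\qquad
 M_0=\bigoplus\{M_k: M_k\text{ is invertible on }\cD\}.
\]
An empty direct sum means the constant pencil $1$. The goal is the following.

\begin{proposition}\label{prop:structure}
$\cD=\cD_{P\oplus M_0}$.
\end{proposition}

Choose $n_0$ so that the following hold for all $n\ge n_0$. The polynomials $h$ attached to the pencils $L_i$, $L_i^*$ and $M_k$ are irreducible. Those attached to non-similar pencils are coprime. Finally, each $M_k$ which is singular somewhere on $\cD$ is singular somewhere on $\cD(n)$.

\subsection{Real Hypersurfaces in the Boundary}
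A point $X\in\partial\cD(n)$ is {\bf simple of type $i$} if $L_k(X)$ is invertible for $k\neq i$ and the real differential of $\det L_i$ at $X$ is not zero. In that case $\ker L_i(X)$ is one dimensional, and $X\oplus0$ and $0\oplus X$ are also simple of type $i$.

\begin{lemma}\label{lem:simple}
Let $n\ge n_0$. Every smooth real hypersurface $N\subset\partial\cD(n)$ contains a simple point of some type $i$ for which $L_i$ and $L_i^*$ are similar.
\end{lemma}

\begin{proof}
The map $X\mapsto(X,X^*)$ identifies $M_n^g$ with a real form of $M_n^g\times M_n^g$. A complex algebraic set of codimension at least two meets this real form in real codimension at least two. This applies to the singular set of each $h_{L_i,n}$. It also applies to the common zeros of $h_{L_i,n}$ and $h_{L_k,n}$ for $k\ne i$, and to those of $h_{L_i,n}$ and $h_{L_i^*,n}$ when $L_i$ and $L_i^*$ are not similar. Take $X\in N$ outside all these sets. Some $L_i(X)$ is singular, and then so is $L_i^*(X)=L_i(X)^*$.
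\end{proof}

\begin{lemma}\label{lem:levi}
If $L_i$ is similar to $L_i^*$ and there is a simple point of type $i$, then $L_i$ is plush.
\end{lemma}

\begin{proof}
In this proof $A$ and $B$ are the coefficients of $L_i$. There is an invertible $J$ with $JL_i=L_i^*J$. Its adjoint satisfies the same equation, so by irreducibility $J^*$ is a multiple of $J$. After rescaling, $J=J^*$ and \eqref{eq:J} holds.

Near a simple point of type $i$, let $\lambda(Y)$ be the eigenvalue of $JL_i(Y)$ closest to $0$. It is real analytic and $d\lambda\ne0$. In a suitable neighborhood $U$, the invertibility set of $p$ is the union of two connected sets $U_\pm=\{\pm\lambda>0\}$. The set $\cD\cap U$ is one or both of them. Hence all nearby zeros of $\lambda$ are simple of type $i$.

Let $X$ be simple of type $i$, and choose $T$ with $d\lambda(X)[T]\ne0$. The implicit function theorem at $0\oplus X$ and at $X\oplus0$ produces simple points of the form \eqref{eq:flex}, with $H_t=H$, $K_t=K$ and $X_t,X_t'\in X+\mathbb RT$. So the simple points of type $i$ form a flexible set. By Proposition \ref{prop:dom} we may take $X$ to be dominating. Let $z$ be a unit vector in $\ker L_i(X)$.

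Now work at $X\oplus0$, where $0$ has size one. Replace $J$ by $-J$ if necessary so that $U_+\subset\cD$. Inside a small ball, $U_+$ is a union of components of the intersection of $\cD$ with that ball. Hence the Levi condition applies to $\lambda$. For a tuple of rows $H$,
\[
 JL_i\begin{pmatrix}X&0\\ \zeta H&0\end{pmatrix}
 =\begin{pmatrix}JL_i(X)&-\bar\zeta\,(J\La_A(H))^*\\
   -\zeta J\La_A(H)&J\end{pmatrix}.
\]
Let $z(\zeta)\oplus w(\zeta)$ be the eigenvector for $\lambda$ with $\langle z(\zeta),z\rangle=1$, and put $y=\La_A(H)z$. The second row gives $w(\zeta)=\zeta y+O(|\zeta|^2)$. Pairing the first row with $z$ gives
\[
 \lambda=-\bar\zeta\,\langle w(\zeta),Jy\rangle
        =-|\zeta|^2\langle Jy,y\rangle+O(|\zeta|^3).
\]
Thus $\langle Jy,y\rangle\ge0$. By Lemma \ref{lem:onto}, $y$ is an arbitrary element of $\ran A$. Placing $\zeta K$ in the upper right corner instead gives the same inequality for $y=\La_B(K^*)z$, an arbitrary element of $\ran B$.
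\end{proof}

\subsection{The Rest of the Boundary}
Let $\Sigma(n)$ be the set of $X\in\partial\cD(n)$ at which $P$ is invertible. It is semi-algebraic and relatively open in $\partial\cD(n)$. The graded set $\Sigma$ is closed under adding zero summands.

\begin{lemma}\label{lem:thin}
If $m\ge n_0$, then each $X\in\Sigma(m)$ lies on an irreducible complex algebraic hypersurface $V\subset M_m^g$ such that
\begin{enumerate}[(i)]
\item $h_{L,m}(Y,Z^*)=0$ for all $Y,Z\in V$;
\item $V$ is invariant under unitary conjugation; and
\item $V\cap\Sigma(m)$ is Zariski dense in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stratify $\Sigma(m)$ into finitely many connected real analytic manifolds \cite[\S9.1]{BCR}. Then $X$ is in the closure of a relatively open stratum $N$. This stratum is not open in $M_m^g$. By Lemmas \ref{lem:simple} and \ref{lem:levi} it is not a real hypersurface. By Lemma \ref{lem:hartogs} it is a complex hypersurface. Let $V$ be its Zariski closure. Then $V$ is irreducible, has codimension at most one, contains $X$, and satisfies (iii).

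The function $h_{L,m}(Y,Z^*)$ is holomorphic in $Y$ and antiholomorphic in $Z$. It vanishes on the diagonal of $N\times N$, hence on $N\times N$, hence on $V\times V$. This is (i). In particular $0\notin V$, so $V$ is a hypersurface.

The set $\partial\cD(m)$ is unitarily invariant and $N$ is open in it. So all unitaries near $I$ conjugate some non-empty open subset of $N$ into $N$. That subset is Zariski dense in $V$, so these unitaries preserve $V$. They generate the unitary group, which gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Let $X\in\Sigma(n)$. Take $m\ge\max\{2n,n_0\}$, and let $V$ be the hypersurface through $X\oplus0_{m-n}$ from Lemma \ref{lem:thin}. By (ii), $V$ also contains $0_{m-n}\oplus X$. By (i),
\[
 0=h_{L,m}(X\oplus0,\ 0\oplus X^*)
  =\det(I-\La_A(X))\ \overline{\det(I-\La_{B^*}(X))}.
\]
Thus $\prod_k\det M_k$ vanishes on $\Sigma$, at every level.

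By (iii) this product vanishes on $V$. Its factors are irreducible at level $m$, so $V=\{\det M_k=0\}$ for some $k$. By (i), $L$ is singular on $V$, so $V$ misses $\cD(m)$. By the choice of $n_0$, this $M_k$ is a summand of $M_0$. Hence $M_0(X)$ is singular.

We have shown that $P\oplus M_0$ is singular on $\partial\cD$. It is invertible on $\cD$, and the proposition follows.
\end{proof}

\section{Theorems \ref{thm:main} and \ref{thm:bounded}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). For each plush factor $L_i=I-\La_{A^i}(x)-\La_{B^i}(x^*)$ write $\delta_i=\delta_{L_i}$, and put
\begin{equation}\label{eq:delta}
 \delta=\bigoplus\delta_i,\qquad M=M_0\oplus\bigoplus\big(I-\La_{A^i}(x)\big).
\end{equation}
If there is no plush factor, take $\delta=0$. Let $\mathcal G$ be the set displayed in (ii). Proposition \ref{prop:plush} gives $\cD\subset\mathcal G$. By \eqref{eq:det}, $P\oplus M_0$ is invertible on $\mathcal G$. Proposition \ref{prop:structure} now shows that $\cD$ is the principal component of $\mathcal G$.

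Assume (ii). The injective rational map $q=(x,M^{-1},\delta)$ sends $\cD$ into the LMI domain $\{(Y,Z,W):\|W\|<1\}$. Suppose $X_k\in\cD(n)$ and $q(X_k)$ converges to a point $(Y,Z,W)$ of that domain. Then $X_k\to Y$, $M(Y)Z=I$ and $\delta(Y)=W$. So $Y\in\mathcal G(n)\cap\overline{\cD(n)}=\cD(n)$. Thus $q$ is proper, and (iii) holds.

Clearly (iii) implies (iv). A proper holomorphic map pulls a plurisubharmonic exhaustion back to another, so (iv) implies (i).
\end{proof}

\begin{lemma}\label{lem:convexhyper}
A convex open set $\Omega\subset\C^k$ containing no complex line is hyperconvex.
\end{lemma}

\begin{proof}
Assume $0\in\Omega$, and let $\nu$ be the Minkowski functional of $\Omega$. By Hahn-Banach, the complex linear functionals with real part less than $1$ on $\Omega$ have no common null vector other than $0$. So they include a basis $l_1,\dots,l_k$ of the dual. Take $u=\max\{\nu,|l_1/(2-l_1)|,\dots,|l_k/(2-l_k)|\}-1$.
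\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Necessity follows by pulling back the function in Lemma \ref{lem:convexhyper}.

Conversely, let $\cD$ be hyperconvex. Then it is pseudoconvex. Take $M$ and $\delta$ as in Theorem \ref{thm:main}(ii), and suppose $\delta$ is not proper at level $n$. Since $\cD(n)$ is bounded, the graph of $\delta$ over $\cD(n)$ has a limit point $(X,W)$ with $X\in\partial\cD(n)$ and $\|W\|<1$.

This graph is semi-algebraic. The curve selection lemma \cite[Proposition 8.1.13]{BCR} gives a real analytic curve $(\varphi,\psi)$ on $(-1,1)$ which equals $(X,W)$ at $0$ and lies on the graph for positive values of the parameter. Extend $\varphi$ and $\psi$ holomorphically. On a small punctured disc about $0$ we have $\det M(\varphi)\ne0$, $\delta(\varphi)=\psi$ and $\|\psi\|<1$. By connectedness, $\varphi$ maps this punctured disc into $\cD(n)$.

Let $u$ be the function in the definition of hyperconvexity. Then $u\circ\varphi$ is negative and subharmonic on the punctured disc, and tends to $0$ at the center. It extends subharmonically across the center, contradicting the maximum principle.
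\end{proof}

\section{Nilpotent Points and Holomorphic Means}\label{sec:nil}
In this section and the next, each $\cD(n)$ is bounded and biholomorphic to a convex domain. By Liouville's theorem that domain contains no complex line. So $\cD$ is hyperconvex, and the function $\delta$ in \eqref{eq:delta} maps $\cD$ properly to the matrix ball.

\subsection{Nilpotent Points}
Let $\cN(n)$ be the space of $g$-tuples of strictly upper triangular $n\times n$ matrices. For $X\in\cN(n)$ and $s\in\C$, form $s\bullet X$ by multiplying the $(j,k)$ entries by $s^{k-j}$. For $s\ne0$ this is a diagonal similarity, and it is unitary when $|s|=1$. Schwarz's lemma gives
\begin{equation}\label{eq:schwarz}
 \|\delta_i(s\bullet X)\|\le|s|\,\|\delta_i(X)\|\qquad(|s|\le1).
\end{equation}
Since $M$ is invertible on $\cN$, it follows that $\cD(n)\cap\cN(n)$ is connected and
\begin{equation}\label{eq:nilball}
 \cD\cap\cN=\{X\in\cN:\|\delta(X)\|<1\}.
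\end{equation}

The next lemma shows that nilpotent points suffice to compare norms. Its proof is the separation and lurking isometry argument used by Agler and McCarthy \cite{AM15}.

\begin{lemma}\label{lem:norming}
Let $\phi,\psi$ be analytic rational functions on $\cD$ which vanish at $0$, with $\|\psi\|<1$ on $\cD$. Evaluate them on $\cN$ by their power series. Suppose that $\|\phi(X)\|\le1$ whenever $X\in\cN$ and $\|\psi(X)\|\le1$. Then $\|\phi(X)\|\le\|\psi(X)\|$ for all $X\in\cD$.
\end{lemma}

\begin{proof}
Add zero rows and columns so that $\phi$ and $\psi$ are both $e\times e$. Fix $d$, and let $\mathcal A$ be the algebra of scalar analytic polynomials modulo words of length greater than $d$. Consider the Hermitian expressions $\sum c_{v,w}v^*w$, with $c_{v,w}\in M_e$ and $v,w$ analytic words of length at most $d$. Among them, let $\mathcal K$ be the convex cone generated by
\[
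 W^*W-(\psi W)^*(\psi W),\qquad W\in\mathcal A^{e\times e},
\]
where $\psi W$ is computed in $\mathcal A$. Since $\psi^{d+1}=0$ there, a telescoping sum puts each $W^*W$ in $\mathcal K$.

Linear functionals $\theta$ on these expressions correspond to Hermitian forms $\langle a,b\rangle=\theta(b^*a)$ on $\mathcal A^{1\times e}$. Let $X$ be the tuple of left multiplications by the $x_j$. The value of $\theta$ at the generator above is $\|W\|^2-\|\psi(X)W\|^2$. Let $\theta_0$ make the monomials orthogonal, with norms $\epsilon^{|w|}$. For small $\epsilon$ we have $\|\psi(X)\|\le\frac12$ in this inner product. So $\mathcal K$ is generated by a compact set on which $\theta_0>0$, and $\mathcal K$ is closed.

Suppose $\theta\ge0$ on $\mathcal K$, and let $\eta>0$. Then $\theta+\eta\theta_0$ gives an inner product in which $\|\psi(X)\|\le1$. In a suitable orthonormal basis $X\in\cN$, so $\|\phi(X)\|\le1$. Apply this to $W=I$ and let $\eta\to0$ to get $\theta(I-\phi^*\phi)\ge0$. Therefore $I-\phi^*\phi\in\mathcal K$.

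Stack the matrices in such a representation into a column $W$, and put $\hat\psi=I\otimes\psi$. The coefficients of $\binom{I}{\hat\psi W}$ and of $\binom{\phi}{W}$ have the same Gram matrix. So a constant unitary $U=(U_{jk})$ carries the first column to the second. Here $U_{11}=\phi(0)=0$. Eliminating $W$ shows that $\phi$ agrees through degree $d$ with
\[
 \phi_d=U_{12}\hat\psi\,(I-U_{22}\hat\psi)^{-1}U_{21}.
\]
The transfer function of a unitary takes strict contractions to contractions. Hence Schwarz's lemma gives $\|\phi_d(X)\|\le\|\psi(X)\|$ on $\cD$. By Montel's theorem and connectedness, $\phi_d\to\phi$ on each $\cD(n)$.
\end{proof}

Now discard summands of $\delta$, one at a time, for as long as \eqref{eq:nilball} remains true. Call the result $\delta$ again. By \eqref{eq:schwarz} and Lemma \ref{lem:norming}, the function $\|\delta(X)\|$ on $\cD$ is unchanged. So $\delta$ is still proper.

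\subsection{Dominating Nilpotent Points}
Suppose the $r$-th row and column of $X\in\cN(n)$ are zero. Let $K_1,\dots,K_g$ be columns supported on indices less than $r$. Let $H_1,\dots,H_g$ be rows supported on indices greater than $r$. Call such a pair $(K,H)$ {\bf admissible}. For non-empty analytic words, define
\[
 K_{ax_j}=a(X)K_j,\qquad H_{x_ja}=H_j\,a(X).
\]

\begin{proposition}\label{prop:nildom}
Fix a summand $\delta_i$ of $\delta$, with its matrices $C$ and $D$, and fix $d\ge1$. For all large $n$ there is an $X\in\cN(n)$, with zero $r$-th row and column for some $r$, such that the following hold.
\begin{enumerate}[(i)]
\item $\|\delta_i(X)\|=1$. Let $\mu$ be the multiplicity of this singular value, and let $\lambda(Y)$ be the sum of the $\mu$ largest singular values of $\delta_i(Y)$. Near $X$ in $\cN(n)$, the function $\lambda$ is real analytic, $d\lambda\neq0$, and $Y\in\cD$ if and only if $\lambda(Y)<\mu$.
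\item Let $v^1,\dots,v^\mu$ be an orthonormal basis of $\ker(I-\delta_i(X)^*\delta_i(X))$, and put $u^\alpha=\delta_i(X)v^\alpha$. Let $\xi^\alpha_w\in\ran D$ and $\eta^\alpha_w\in\ran C$ be any vectors indexed by $\alpha\le\mu$ and non-empty words $w$, and zero for $|w|>d$. Then there is an admissible pair with
\begin{equation}\label{eq:xieta}
 (I\otimes H_w)v^\alpha=\xi^\alpha_w,\qquad
 (I\otimes K_w^*)u^\alpha=\eta^\alpha_w\qquad\text{for all }\alpha,w.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the points $X\in\cN$ with $\|\delta_i(X)\|=1$ and $\|\delta_k(X)\|<1$ for the other summands of $\delta$. Such points exist, by \eqref{eq:schwarz} and because $\delta_i$ could not be discarded. Let $\mu$ be the least multiplicity of the singular value $1$ among them, and let $S$ consist of those where it is attained. Inserting a zero row and column at any position preserves $S$.

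Let $X\in S(n)$, and let $Y\in\cN(n)$ be near $X$. By \eqref{eq:schwarz} there is a unique $s(Y)>0$ with $\|\delta_i(s(Y)\bullet Y)\|=1$, and $s(Y)\to1$ as $Y\to X$. Multiplicity is upper semicontinuous and $\mu$ is minimal, so
\begin{equation}\label{eq:retract}
 s(Y)\bullet Y\in S.
\end{equation}
Near $X$ the $\mu$ largest singular values are positive and separated from the rest, so $\lambda$ is real analytic. Since $\lambda(s\bullet X)\le\mu s$ for $0\le s\le1$, the derivative of $\lambda(s\bullet X)$ at $s=1$ is positive. Thus $\lambda(s\bullet Y)$ is strictly increasing for $s$ near $1$, and it equals $\mu$ at $s(Y)$. Hence $\lambda(Y)<\mu$ if and only if $s(Y)>1$, which holds if and only if $Y\in\cD$. So (i) holds at every point of $S$.

By \eqref{eq:retract}, $S$ is flexible. By Lemma \ref{lem:det}, $\dim\ker L_i=\mu$ on $S$. Proposition \ref{prop:dom} gives a dominating point $X_0\in S$, with kernel basis $z^1,\dots,z^\mu$. Write $A,B$ for the coefficients of $L_i$.

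Let $(f_\kappa)$ be a basis of $\ran D$. Take a Hilbert space with orthonormal basis $e_{a,\alpha,\kappa}$, where $a$ is a word with $|a|<d$ and $\alpha\le\mu$. Let $Y_je_{a,\alpha,\kappa}=e_{x_ja,\alpha,\kappa}$, read as $0$ when $|a|=d-1$. Build $Y'$ so that $(Y')^*$ is the same kind of tuple, starting from a basis $(f'_\kappa)$ of $\ran C$ and with basis vectors $e'_{a,\alpha,\kappa}$. Order the bases so that $Y,Y'\in\cN$. By Lemma \ref{lem:onto} there are tuples $R,R'$ with
\[
 DJ\La_B(R^*)z^\alpha=\sum_\kappa f_\kappa\otimes e_{\emptyset,\alpha,\kappa},\qquad
 C\La_A(R')z^\alpha=\sum_\kappa f'_\kappa\otimes e'_{\emptyset,\alpha,\kappa}.
\]
For small $t>0$, apply \eqref{eq:retract} to
\[
 \begin{pmatrix}tY'&tR'&0\\0&X_0&tR\\0&0&tY\end{pmatrix}
\]
to obtain $X_t\in S$. Its last diagonal block is $tY_t$, where $Y_t$ is similar to $Y$ and $Y_t\to Y$.

Choose kernel bases for $L_i(X_t)$ tending to $0\oplus z^\alpha\oplus0$, and form the pairs $(u^\alpha,v^\alpha)$ by \eqref{eq:uv}. The last block of $v^\alpha$ is $t\sum_\kappa f_\kappa\otimes y_{\alpha,\kappa}$, where $y_{\alpha,\kappa}\to e_{\emptyset,\alpha,\kappa}$ as $t\to 0$. So for small $t$ the vectors $a(Y_t)y_{\alpha,\kappa}$ with $|a|<d$ are linearly independent, while $a(Y_t)=0$ for $|a|\ge d$. Independence survives a change of basis in the index $\alpha$, so we may pass to any orthonormal basis $v^\alpha$. Rows $H_j$ supported on the last block can therefore be chosen to satisfy the first equation in \eqref{eq:xieta}. The same argument for the first block of $u^\alpha$ gives columns $K_j$, supported on the first block, which satisfy the second.

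Finally, obtain $X$ from $X_t$ by inserting one or more zero rows and columns after the first block. Let $r$ be one of the new indices.
\end{proof}

\subsection{Holomorphic Means}
A {\bf mean} on $\cD(n)$ is a holomorphic map $m:\cD(n)\times\cD(n)\to\cD(n)$ with $m(X,X)=X$ and $m(X,Y)=m(Y,X)$. Transporting midpoints through a biholomorphism is a standard device in the theory of convex maps; see \cite{Su70,MT92}. The point of the next lemma is that the resulting mean can be made free.

\begin{lemma}\label{lem:mean}
For each $n$ there is a mean on $\cD(n)$ whose restriction to $(\cD(n)\cap\cN(n))^2$ is given by a $g$-tuple of scalar analytic free polynomials without constant terms.
\end{lemma}

\begin{proof}
Let $F$ map $\cD(n)$ biholomorphically onto a convex domain, with $F(0)=0$ and $F'(0)=I$. Then $F^{-1}(\frac12F(X)+\frac12F(Y))$ is a mean.

The set of means is compact. Indeed, given means $m_k$, pass to a subsequence along which $m_k$ and $\delta\circ m_k$ converge locally uniformly. The second limit vanishes at the origin, so its norm is less than $1$ by the maximum principle. Since $\delta$ is proper, the first limit takes values in $\cD(n)$.

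The unitary group acts on means by $m^U(X,Y)=U^*m(UXU^*,UYU^*)U$. Suppose the homogeneous Taylor terms of $m$ at the origin of degree less than $k$ are invariant. Then
\[
 \tilde m=F^{-1}\Big(\int F\circ m^U\,dU\Big)
\]
is a mean with the same terms of degree less than $k$. Its term of degree $k$ is the average of those of the $m^U$, and so is invariant. Induction and compactness give a mean $m$ with all its Taylor terms invariant.

Being holomorphic, these terms commute with all similarities. By Procesi's theorem \cite{Pr76}, a polynomial map $M_n^{2g}\to M_n$ which commutes with similarities is a linear combination of words multiplied by products of traces of words. On $\cN(n)^2$, traces of non-empty words vanish, and so do words of length at least $n$. Thus $m$ agrees with a tuple of free polynomials near $0$ in $\cN(n)^2$. By connectedness it does so on $(\cD(n)\cap\cN(n))^2$.
\end{proof}

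\section{Theorem \ref{thm:riemann}}\label{sec:riemann}
One implication of Theorem \ref{thm:riemann} is trivial. For the other, keep the setting of Section \ref{sec:nil}. Write $\delta=\sum\delta_ww$ as a power series, and put $E_k=\delta_{x_k}$.

\begin{proposition}\label{prop:flat}
There is a contraction $\Psi$ such that every coefficient of $\gamma=\delta(I-\Psi\delta)^{-1}$ lies in the span of $E_1,\dots,E_g$.
\end{proposition}

\begin{proof}
Each coefficient of $\gamma$ is continuous in $\Psi$. By compactness it is enough to treat words of length at most $d$, for a fixed $d$. Choose $n$ so large that Proposition \ref{prop:nildom} applies to every summand of $\delta$. Let $m$ be the mean from Lemma \ref{lem:mean}. Its polynomial formula gives, for $Y,Z\in\cN(n)$,
\begin{equation}\label{eq:Gamma}
 m(Y+tZ,\,Y-tZ)=Y+t^2\,\Gamma(Y,Z)+O(t^4).
\end{equation}
Here $\Gamma$ is a tuple of free polynomials, homogeneous of degree two in $Z$.

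\smallskip\noindent{\it Step 1: expansions.}
Let $X\in\cN(n)$ have zero $r$-th row and column. Let $(K,H)$ be admissible, and put $Z_j=K_je_r^*+e_rH_j$. Then $Z_jZ_k=K_jH_k$, while $Z_ja(X)Z_k=0$ for non-empty words $a$. Products containing three of the $Z_j$ vanish. Hence
\[
 \Gamma_k(X,Z)=\sum_{w,w'}\rho^k_{w,w'}\,K_wH_{w'},
\]
where the scalars $\rho^k_{w,w'}$ depend only on $m$. Here and below $w,w'$ are non-empty words. Likewise, for any power series $\phi$ without constant term,
\begin{equation}\label{eq:expand}
\begin{split}
 \phi(X+tZ)=\phi(X)&+t\sum_w\phi_w\otimes(K_we_r^*+e_rH_w)\\
   &+t^2\sum_{w,w'}\phi_{ww'}\otimes K_wH_{w'} .
\end{split}
\end{equation}

Introduce formal symbols $[w,w']$, extended bilinearly, with $a[w,w']b=[aw,w'b]$. Define
\[
 \cT\phi=\sum_{w,w'}\phi_{ww'}[w,w']
   -\sum_{a,b,k}\sum_{w,w'}\rho^k_{w,w'}\,\phi_{ax_kb}\,[aw,w'b],
\]
where the words $a,b$ may be empty. Substituting $K_wH_{w'}$ for $[w,w']$ turns $\cT\phi$ into the $t^2$ coefficient in \eqref{eq:expand} minus $\phi'(X)[\Gamma(X,Z)]$. Checking on words gives the product rule
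\begin{equation}\label{eq:leibniz}
 \cT(\phi\psi)=(\cT\phi)\psi+\phi(\cT\psi)+[\phi,\psi].
\end{equation}

\smallskip\noindent{\it Step 2: the midpoint inequality.}
Let $\phi=\delta_i$ be a summand of $\delta$. Take $X,\lambda,u^\alpha,v^\alpha$ from Proposition \ref{prop:nildom}, and let $\xi,\eta$ and $(K,H)$ be related by \eqref{eq:xieta}.

The vectors $2^{-1/2}(u^\alpha\oplus v^\alpha)$ form an orthonormal basis of the eigenspace, for the eigenvalue $1$, of
$\left(\begin{smallmatrix}0&\phi(X)\\ \phi(X)^*&0\end{smallmatrix}\right)$.
They have no component along $e_r$. The first order term from \eqref{eq:expand} sends them to vectors supported on $e_r$, and these lie in the kernel of this Hermitian matrix. Second order perturbation theory for a cluster of eigenvalues \cite[Chapter II]{Ka95} therefore gives $\lambda(X+tZ)=\mu+Qt^2+O(t^3)$, where
\[
 Q=\sum_\alpha\Big(\re\sum_{w,w'}\langle\phi_{ww'}\xi^\alpha_{w'},\eta^\alpha_w\rangle
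   +\tfrac12\Big\|\sum_w\phi_w\xi^\alpha_w\Big\|^2
   +\tfrac12\Big\|\sum_w\phi_w^*\eta^\alpha_w\Big\|^2\Big).
\]
Also $d\lambda(X)[T]=\sum_\alpha\re\langle\phi'(X)[T]v^\alpha,u^\alpha\rangle$.

We claim that $d\lambda(X)[\Gamma(X,Z)]\le Q$. If not, take $c$ strictly between the two numbers, and $T\in\cN(n)$ with $d\lambda(X)[T]=-c$. For small $t>0$, both points $X+t^2T\pm tZ$ have $\lambda<\mu$, so they lie in $\cD$. By \eqref{eq:Gamma} their mean has $\lambda>\mu$, so it does not lie in $\cD$. This contradiction proves the claim.

Take $\xi^\alpha_w$ and $\eta^\alpha_w$ to be zero for $\alpha>1$, and drop the superscript $1$. The claim becomes
\[
 -\re\sum_{w,w'}\langle(\cT\phi)_{w,w'}\xi_{w'},\eta_w\rangle
 \le\tfrac12\Big\|\sum_w\phi_w\xi_w\Big\|^2+\tfrac12\Big\|\sum_w\phi_w^*\eta_w\Big\|^2 .
\]
Every $\phi_w$ vanishes on $\ker D$ and has range in $\ran C$. So by Proposition \ref{prop:nildom}(ii), this holds for all vectors $\xi_w,\eta_w$ with $|w|\le d$. Rescaling $\xi$ by a complex number shows that the sesquilinear form on the left is bounded in modulus by the product of the two norms. Hence there is a contraction $\Psi_i$ with
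\[
 (\cT\phi)_{w,w'}=-\phi_w\Psi_i\phi_{w'}\qquad(|w|,|w'|\le d).
\]

\smallskip\noindent{\it Step 3: linearization.}
The operator $\cT$ is the same for all summands. Put $\Psi=\bigoplus\Psi_i$, and let $\equiv$ denote equality through total degree $d$. Then $\cT\delta\equiv-[\delta,\Psi\delta]$. Since $\gamma=\delta+\delta\Psi\gamma$, equation \eqref{eq:leibniz} gives
\[
 \cT\gamma=(\cT\delta)(I+\Psi\gamma)+\delta\Psi\,\cT\gamma+[\delta,\Psi\gamma]
 \equiv\delta\Psi\,\cT\gamma .
\]
As $\delta(0)=0$, it follows that $\cT\gamma\equiv0$. By the definition of $\cT$, each $\gamma_{ww'}$ with $|ww'|\le d$ is then a linear combination of coefficients of $\gamma$ at shorter non-empty words. Since $\gamma_{x_k}=E_k$, induction on length finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riemann}]
The $E_k$ are linearly independent. Otherwise, by \eqref{eq:nilball}, the bounded set $\cD(2)$ would contain a line. So Proposition \ref{prop:flat} gives $\gamma=\La_E(f)$, where each $f_k$ is a linear combination of entries of $\gamma$. Since $\|\Psi\delta\|<1$ on $\cD$, the tuple $f=(f_1,\dots,f_g)$ is a rational map on $\cD$.

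Let $\mathcal S$ be the LMI domain defined by
\[
 \begin{pmatrix}
 I+\Psi\La_E(Y)+\La_E(Y)^*\Psi^*&\La_E(Y)^*(I-\Psi^*\Psi)^{1/2}\\
 (I-\Psi^*\Psi)^{1/2}\La_E(Y)&I
 \end{pmatrix}\succ0 .
\]
Taking a Schur complement shows that $Y\in\mathcal S$ if and only if $I+\Psi\La_E(Y)$ is invertible and
\[
 \sigma(Y)=\La_E(Y)\,(I+\Psi\La_E(Y))^{-1}
\]
has norm less than $1$. On $\cD$ we have $I+\Psi\gamma=(I-\Psi\delta)^{-1}$, and so $\sigma\circ f=\delta$. Thus $f$ maps $\cD$ into $\mathcal S$. It is proper because $\delta$ is. A proper holomorphic map between domains of the same dimension is onto.

Injectivity follows by an argument from \cite{HKM11}. Suppose $f(X)=f(Y)$ with $X\ne Y$ in $\cD(n)$. For $t\in\C$ put
$Z_t=\left(\begin{smallmatrix}X&t(X-Y)\\0&Y\end{smallmatrix}\right)$.
Rational maps respect similarities, so $f(Z_t)=f(X)\oplus f(X)$ whenever $Z_t\in\cD(2n)$. The set of such $t$ is non-empty and open, and by properness it is compact. This is impossible. So $f$ is bijective, and hence biholomorphic, at every level.
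\end{proof}

\section{The Case of Irreducible $p$}\label{sec:irr}
The hypotheses of the main theorems involve all $n$, and no general bound on the sizes to be tested is claimed. When $p$ has just one factor, however, the existence of a proper map is a matter of linear algebra.

\begin{corollary}\label{cor:irr}
Suppose $p$ has a single factor $L$, and $\cD_p(1)$ is not dense in $\C^g$. Then the conditions of Theorem \ref{thm:main} hold if and only if $L$ is plush.
\end{corollary}

\begin{proof}
If $L$ is plush, then \eqref{eq:det} and Proposition \ref{prop:plush} give condition (ii). If $\cD_p$ is pseudoconvex and $L$ is not plush, then Proposition \ref{prop:structure} gives $\cD_p=\cD_{M_0}$. Since $M_0$ is analytic, this set is dense at each level.
\end{proof}

For irreducible $L$, an invertible Hermitian solution of the linear system \eqref{eq:J} is unique up to a real scalar. So the test consists of solving that system and checking the signs of two Hermitian forms.

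\subsection{The Bent TV Screen - an Example}
Let $g=1$, write $x=s+it$ with $s,t$ Hermitian, and let $p=1-s^2-t^4$. The set $\cD_p(1)$ is bounded and convex. The polynomial $p$ is the Schur complement of the lower $4\times4$ block, which is always invertible, in
\[
 J+Ss+Tt=\begin{pmatrix}
 1&s&t&0&0\\ s&1&0&0&0\\ t&0&0&0&1\\ 0&0&0&1&t\\ 0&0&1&t&0
 \end{pmatrix}.
\]
Here $J^2=I$. The matrix $JS$ interchanges $e_1$ and $e_2$ and kills the other basis vectors. The matrix $JT$ permutes $e_1,e_5,e_4,e_3$ cyclically and kills $e_2$. Thus $(JS)^2(JT)^4=e_1e_1^*$, and it follows that $L=I+JSs+JTt$ is irreducible.

The range of $A=-\frac12J(S-iT)$ contains $e_3$ and $e_2-ie_5$. Since $\langle Je_3,e_3\rangle=0$ and $\langle Je_3,e_2-ie_5\rangle\ne0$, the form is indefinite on this range. So $L$ is not plush. By Corollary \ref{cor:irr}, some level of $\cD_p$ has no proper holomorphic map to any convex open set.

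\subsection{The Hartogs Triangle - an Example}
Let
\[
 p=(4-x_1x_1^*)\oplus\big((1-x_1)(1-x_1)^*-x_2x_2^*\big).
\]
The set $\cD_p$ is bounded. It satisfies Theorem \ref{thm:main}(ii) with $M=1-x_1$ and $\delta=\frac12x_1\oplus(1-x_1)^{-1}x_2$. But $\|\delta\|\to\frac12$ as $(x_1,0)$ tends to the boundary point $(1,0)$. By Theorem \ref{thm:bounded}, $\cD_p$ has no proper rational map to a bounded LMI domain. Thus unbounded targets are needed in Theorem \ref{thm:main} even when $\cD_p$ is bounded.

\begin{thebibliography}{HKMV21}

\bibitem[AM15]{AM15} J. Agler, J. E. McCarthy, Pick interpolation for free holomorphic functions, {\it Amer. J. Math.} 137 (2015).

\bibitem[AHKM]{AHKM} M. Augat, J. W. Helton, I. Klep, S. McCullough, Bianalytic maps between free spectrahedra, {\it Math. Ann.} 371 (2018); arXiv:1604.04952.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

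\bibitem[DF77]{DF77} K. Diederich, J. E. Forn{\ae}ss, Pseudoconvex domains: an example with nontrivial Nebenh\"ulle, {\it Math. Ann.} 225 (1977).

\bibitem[DHKMV]{DHKMV} H. Dym, J. W. Helton, I. Klep, S. McCullough, J. Vol\v{c}i\v{c}, Plurisubharmonic noncommutative rational functions, {\it J. Math. Anal. Appl.} 492 (2020); arXiv:1908.01895.

\bibitem[HKM11]{HKM11} J. W. Helton, I. Klep, S. McCullough, Proper analytic free maps, {\it J. Funct. Anal.} 260 (2011); arXiv:1004.1381.

\bibitem[HKM12]{HKM12} J. W. Helton, I. Klep, S. McCullough, Free analysis, convexity and LMI domains, arXiv:1206.2401.

\bibitem[HKMV20]{HKMV20} J. W. Helton, I. Klep, S. McCullough, J. Vol\v{c}i\v{c}, Bianalytic free maps between spectrahedra and spectraballs, {\it J. Funct. Anal.} 278 (2020); arXiv:1804.09743.

\bibitem[HKMV21]{HKMV21} J. W. Helton, I. Klep, S. McCullough, J. Vol\v{c}i\v{c}, Noncommutative polynomials describing convex sets, {\it Found. Comput. Math.} 21 (2021).

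\bibitem[HKV18]{HKV18} J. W. Helton, I. Klep, J. Vol\v{c}i\v{c}, Geometry of free loci and factorization of noncommutative polynomials, {\it Adv. Math.} 331 (2018).

\bibitem[HM12]{HM12} J. W. Helton, S. McCullough, Every convex free basic semi-algebraic set has an LMI representation, {\it Ann. of Math.} 176 (2012).

\bibitem[H\"o90]{Ho90} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[Ka95]{Ka95} T. Kato, {\it Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem[KV17]{KV17} I. Klep, J. Vol\v{c}i\v{c}, Free loci of matrix pencils and domains of noncommutative rational functions, {\it Comment. Math. Helv.} 92 (2017).

\bibitem[MT92]{MT92} N. Mok, I-H. Tsai, Rigidity of convex realizations of irreducible bounded symmetric domains of rank $\ge2$, {\it J. Reine Angew. Math.} 431 (1992).

\bibitem[Pr76]{Pr76} C. Procesi, The invariant theory of $n\times n$ matrices, {\it Adv. Math.} 19 (1976).

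\bibitem[Su70]{Su70} T. J. Suffridge, The principle of subordination applied to functions of several variables, {\it Pacific J. Math.} 33 (1970).

\end{thebibliography}

\end{document}
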